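\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{Tight bounds on the number of vertices in the minimum degree stability of graphs forbidding some odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $2\le \ell<k$. Yuan and Peng proved that an $n$-vertex $\{C_3,C_5,\dots,C_{2\ell-1},C_{2k+1}\}$-free graph with minimum degree greater than $\max\{n/(4\ell+2),2n/(2k+3)\}$ is bipartite when $n\ge 1000k^8$, and they asked for a weaker condition on $n$. We show that, for all $k$ and $\ell$, the optimal lower bound on $n$ is within a factor $10^4$ of $k\ell/\max\{1,4\ell-k\}$. We also determine it exactly in two ranges. It equals $(4\ell+2)(k-\ell+1)$ if $k>4\ell$ and $k$ exceeds an absolute constant, and it equals $2k+3$ if $\ell\ge 39k/40$. The main step is to show that, with one exception, a graph with odd girth $g\ge5$, large minimum degree $\delta$ and at most $2g\delta$ vertices has cycles of all odd lengths from $g+6$ to $g+2\delta-4$.
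\end{abstract}

\noindent{\bf Keywords:} odd cycle; odd girth; stability; minimum degree.

\noindent{\bf Mathematics Subject Classification.} 05C35, 05C38.

\section{Introduction}

For a family $\mathcal H$ of graphs, a graph is $\mathcal H$-free if none of its subgraphs belongs to $\mathcal H$. The minimum degree of $G$ is denoted by $\delta(G)$. Erd\H{o}s and Simonovits \cite{ES} asked how large $\delta(G)$ must be to force an $\mathcal H$-free graph $G$ to be $r$-colorable. The following theorem gives the answer when $r=2$ and $\mathcal H$ consists of all odd cycles up to a given length.

\begin{thm}[Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}]
Every $\{C_3,C_5,\dots,C_{2k+1}\}$-free graph $G$ on $n$ vertices with $\delta(G)>2n/(2k+3)$ is bipartite.
\end{thm}

The bound is attained by $C_{2k+3}(n/(2k+3))$, the blow-up of $C_{2k+3}$ with equal parts. If only $C_{2k+1}$ is forbidden, H\"aggkvist \cite{Hag} showed that the same bound works for $k\le4$ and large $n$. For $k\ge5$ and $n\ge21000k$, Yuan and Peng \cite{YP1} showed that the correct bound is $n/6$.

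Yuan and Peng then treated arbitrary families of odd cycles. For odd $g$, let $BC_g(n)$ consist of $g$ disjoint copies of $K_{n/(2g),n/(2g)}$ and a cycle of length $g$ through one vertex of each copy. Put
\[
\lambda=\min\{4\ell+2,\ k+3/2\}.
\]

\begin{thm}[Yuan and Peng \cite{YP2}]\label{YP}
Let $\ell<k$ and $n\ge1000k^8$. Let $\mathcal C$ be a family of odd cycles whose longest member is $C_{2k+1}$ and whose shortest missing odd cycle is $C_{2\ell+1}$. If $G$ is a non-bipartite $\mathcal C$-free graph on $n$ vertices, then $\delta(G)\le n/\lambda$. If equality holds, then $G=BC_{2\ell+1}(n)$ when $k>4\ell$, and $G=C_{2k+3}(n/(2k+3))$ when $k\le4\ell$.
\end{thm}

Related work deals with more colors \cite{YPY}, with general $3$-chromatic forbidden graphs \cite{NWX}, and with joins of cliques and odd cycles \cite{HHM}. The degree bound in Theorem \ref{YP} is tight, and its authors posed the problem of improving the condition $n\ge1000k^8$.

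Several results bear on this problem when $\ell$ is fixed. The degree $n/(4\ell+2)$ already appears in the work of Gy\H{o}ri, Nikiforov and Schelp \cite{GNS}, and the following theorem reaches cycles of linear length.

\begin{thm}[Nikiforov and Schelp \cite{NS2}]
Fix an integer $c\ge2$ and let $n$ be sufficiently large. A non-bipartite $n$-vertex graph $G$ with $\delta(G)\ge n/c$ has cycles of all odd lengths in $[2c-1,\delta(G)+1]$, unless $c\ge6$ and $G$ belongs to an exceptional class described in \cite{NS2}.
\end{thm}

More recently, Yan, Yuan and Peng \cite{YYP} weakened the condition on $n$ for very long cycles. For $\ell=1$ their result, as quoted in \cite{HHM}, says that $n\ge12k+78k^{3/4}$ suffices when $k\ge79^4$. To our knowledge, for $\ell\ge2$ these results need $k$ to be much larger than $\ell$ and $n$ to be at least about $(8\ell+4)k$.

We determine the order of the optimal condition for all $2\le\ell<k$, and its exact value in two ranges. Let $\mathcal C_{k,\ell}=\{C_3,C_5,\dots,C_{2\ell-1},C_{2k+1}\}$. Define $n_0(k,\ell)$ to be the least integer such that every $\mathcal C_{k,\ell}$-free graph $G$ with $n\ge n_0(k,\ell)$ vertices and $\delta(G)>n/\lambda$ is bipartite. Each family in Theorem \ref{YP} contains $\mathcal C_{k,\ell}$, so an upper bound on $n_0(k,\ell)$ applies to all of them. Our main result is the following.

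\begin{thm}\label{main}
There is an absolute constant $k_0$ such that the following holds for all integers $2\le\ell<k$, where $s=\max\{1,4\ell-k\}$.

(i) $k\ell/s\le n_0(k,\ell)\le 10^4k\ell/s$.

(ii) If $k\ge\max\{k_0,4\ell-5\}$, then $n_0(k,\ell)=\lceil\lambda(k-\ell+1)\rceil$. In particular, if $k\ge k_0$ and $k>4\ell$, then
\[
n_0(k,\ell)=(4\ell+2)(k-\ell+1).
\]

(iii) If $\ell\ge39k/40$, then $n_0(k,\ell)=2k+3$.

\noindent Moreover, the description of the case of equality in Theorem \ref{YP} holds for $n\ge10^4k\ell/s$, and in (ii) and (iii) it holds for all $n>n_0(k,\ell)$.
\end{thm}

Part (i) improves $1000k^8$ for every pair $2\le\ell<k$. It shows that $n_0(k,\ell)$ has order $k^2$ at $\ell=\lfloor k/4\rfloor$, and falls to order $k$ once $\ell\ge(1/4+\varepsilon)k$. So the exponent $8$ can be replaced by $2$ and by nothing smaller. For $k\ge k_0$, part (ii) covers every $\ell\ge2$ for which $BC_{2\ell+1}(n)$ is the extremal graph.

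We derive Theorem \ref{main} from a result on cycle lengths. The odd girth of a non-bipartite graph is the length of a shortest odd cycle.

\begin{thm}\label{cyc}
There is an absolute constant $\delta_0\ge200$ with the following property. Let $G\ne BC_g(n)$ be an $n$-vertex graph with odd girth $g\ge5$ and minimum degree $\delta\ge200$, where $n\le2g\delta$. Let $t\ge2$ be an integer, with $t\ge3$ if $n=2g\delta$. Then $G$ contains $C_{g+2t}$ in each of the following cases.

(i) $t\le\max\{\delta/20,\ (2g\delta-n)/2000\}$.

(ii) $t\le\delta-2$ and $\delta\ge\delta_0$.
\end{thm}

\noindent\textbf{Remark.} The bound $\delta-2$ is best possible. The constant $\delta_0$ does not depend on $g$, so $\delta/n$ may be arbitrarily small.

\medskip
All graphs are finite and simple. We write $|F|$ for the number of vertices of a graph $F$, and the length of a path or walk is its number of edges. The neighborhood of $v$ in $G$ is $N(v)$, and $N_F(v)=N(v)\cap V(F)$ for an induced subgraph $F$. For disjoint sets $S$ and $T$, the bipartite graph formed by the edges between them is $G[S,T]$. Two distinct vertices of a cycle divide it into two paths, called arcs.

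\section{Proof of Theorem \ref{cyc}}

As in \cite{YP2}, we study the first two neighborhoods of the vertices of a shortest odd cycle. For part (ii) we also find a long cycle, shorten it in bounded steps, and fill the gaps using a small adjustable segment. For dense graphs this scheme goes back to Gould, Haxell and Scott \cite{GHS} and to Nikiforov and Schelp \cite{NS1}. We begin with four elementary lemmas.

\begin{lem}\label{girth}
Let $G$ have odd girth $g\ge5$, and let $C$ be a cycle of length $g$ in $G$.

(i) If a vertex $x$ has exactly $m$ neighbors on an odd cycle $Z$, then $|Z|\ge g+2m-4$. In particular, every vertex has at most two neighbors on $C$.

(ii) If two distinct vertices of $C$ are joined by a walk of length $L$, then the arc between them whose length has the parity of $L$ has length at most $L$.

(iii) Every vertex is joined by walks of length two to at most five vertices of $C$.
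\end{lem}

\begin{proof}
(i) We may assume $m\ge3$. The neighbors of $x$ cut $Z$ into $m$ paths, each of length at least two since $G$ is triangle-free. One of these paths has odd length. It does not contain $x$, because if $x$ is on $Z$, then the path containing $x$ has length two. So it forms an odd cycle with $x$ and has length at least $g-2$. Thus $|Z|\ge g-2+2(m-1)$.

(ii) Let this arc have length $L'$. The walk and the other arc form a closed walk of odd length $L+g-L'$, which must be at least $g$.

(iii) Fix one such vertex of $C$. By (ii), any other is joined to it by an arc of length two or four.
\end{proof}

The next lemma is standard.

\begin{lem}\label{core}
A graph with $m$ edges and $n$ vertices has a connected subgraph of minimum degree at least $m/n$.
\end{lem}

The third is a folklore strengthening of a lemma of Erd\H{o}s and Gallai \cite{EG} on paths with given ends.

\begin{lem}\label{nbr}
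Let $u,v$ be distinct vertices of a $2$-connected graph $F$. Then there is a vertex $x\notin\{u,v\}$ such that some $u$--$v$ path contains all neighbors of $x$.
\end{lem}

\begin{proof}
We use induction on $|F|$. If $F-u$ is a single block, let $B=F-u$ and $b=v$. Otherwise let $B$ be an end-block of $F-u$, with cut vertex $b$, such that $v\notin V(B-b)$. The vertices of $B-b$ have all their neighbors in $V(B)\cup\{u\}$. Since $F-b$ is connected, $u$ has a neighbor $u'$ in $B-b$.

There is a $u'$--$b$ path in $B$ containing $N_B(x)$ for some $x\in V(B-b)$: take $x=u'$ if $B$ is an edge, and use induction otherwise. Add to it the edge $uu'$ and a $b$--$v$ path in $F-u-V(B-b)$.
\end{proof}

Part (iii) of the last lemma is a version for paths of a shortening result in \cite{NS1}.

\begin{lem}\label{dense}
Let $a$ be a positive integer, let $r=16a^3$, and let $F$ be a triangle-free graph with $\delta(F)\ge|F|/a$.

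(i) Any two vertices in the same component of $F$ are joined by a path with at most $3a$ vertices.

(ii) If $F$ is not bipartite, then it has an odd cycle of length at most $2a$.

(iii) For every path of length $L>2r$ in $F$, there is a path in $F$ with the same ends and of length $L-2j$ for some $1\le j\le r$.
\end{lem}

\begin{proof}
Taking every third vertex of a shortest path gives vertices with disjoint neighborhoods, which proves (i). By Lemma \ref{girth}(i), a shortest odd cycle $Z$ satisfies $|Z|\delta(F)\le2|F|$, which proves (ii).

For (iii), let the path be $p_0p_1\dots p_L$, so $|F|>32a^3$. Apply inclusion--exclusion to the neighborhoods of the $2a$ vertices $p_0,p_4,\dots,p_{8a-4}$. Two of them, say $p_i$ and $p_{i'}$ with $i<i'$, have at least $|F|/(2a^2)$ common neighbors. If a common neighbor is off the path, we use it to shorten the path by $i'-i-2$.

Otherwise at least $|F|/(2a^2)-8a\ge|F|/(4a^2)$ common neighbors $p_h$ have $h>i'$. At least $|F|/(8a^2)\ge2$ of these indices have the same parity, so two such indices $h<h'$ satisfy $h'-h\le16a^2$. The path
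\[
p_0\dots p_i\,p_hp_{h-1}\dots p_{i'}\,p_{h'}\dots p_L
\]
is shorter than the original by $(i'-i)+(h'-h)-2$. In both cases the decrease is even, positive and at most $2r$.
\end{proof}

Let $C$ be a shortest odd cycle of $G$, of length $g$. An \emph{ear} is a path of length at least two that meets $C$ exactly in its two ends. Its \emph{arc} is the arc of $C$ between these ends whose length has the same parity as the length of the ear. By Lemma \ref{girth}(ii), the ear is longer than its arc by $2j$ for some integer $j\ge0$, which we call its \emph{gain}. Replacing the arc by the ear gives a cycle of length $g+2j$.

\medskip
\noindent\emph{\textbf{Proof of Theorem \ref{cyc}.}}
Let $C=v_1v_2\dots v_gv_1$ be a shortest odd cycle and let $G'=G-V(C)$. By Lemma \ref{girth}(i), every vertex has at least $\delta-2$ neighbors in $G'$. Choose $S_i\subseteq N_{G'}(v_i)$ with $|S_i|=\delta-2$, and let $T_i$ be the set of vertices of $G'$ with a neighbor in $S_i$. Then $S_i\cap T_i=\emptyset$, since $G$ is triangle-free. Put
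\[
A=\{i:|T_i|>15\delta\},\qquad T=\bigcup_{i\in A}T_i,\qquad d=\lceil\delta/20\rceil\ge10.
\]
Lemma \ref{girth}(iii) gives $|T|\ge3\delta|A|$.

Let $i\notin A$. The graph $G[S_i,T_i]$ has at most $16\delta$ vertices and at least $(\delta-2)^2$ edges. By Lemma \ref{core} and $\delta\ge200$, it has a connected subgraph $H_i$ with
\[
\delta(H_i)\ge\frac{\delta}{16}-\frac14\ge d+1.
\]
Let $\rho_i$ be the distance in $G-v_i$ from $V(H_i)$ to $V(C)\setminus\{v_i\}$, possibly infinite. If it is finite, fix a path $R_i$ attaining it and let $z_i$ be the end of $R_i$ in $H_i$. Define
\[
I_h=\{i\notin A:\rho_i\le h\},\qquad J=\{i\notin A:\rho_i=\infty\}.
\]

\begin{claim}\label{ears}
Let $i\in I_{10}$ and $\lceil\rho_i/2\rceil\le j\le d$. Then there is an ear of gain $j$ such that all vertices of the ear and of its arc are within distance $12$ of $v_i$.
\end{claim}

\begin{proof}[Proof of Claim \ref{ears}]
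Since $H_i$ is bipartite with minimum degree at least $d+1$, it contains a path with $2d+2$ vertices starting at $z_i$, found greedily. Follow $R_i$ from $C$ to $z_i$, continue along this path to any one of its $d+1$ vertices in $S_i$, and then go to $v_i$. This gives ears of lengths $L,L+2,\dots,L+2d$ for some $L\le\rho_i+2\le12$. They share an arc, whose length is between $1$ and $L$. Hence their gains are $d+1$ consecutive integers, the least of which is between $0$ and $\lceil\rho_i/2\rceil$. The bound on distances holds because every vertex of $H_i$ is within distance two of $v_i$.
\end{proof}

The next claim counts the indices that supply such ears.

\begin{claim}\label{count}
(i) $|I_4|\ge g-n/(2\delta)$. \quad (ii) $I_5\ne\emptyset$. \quad (iii) $g-|J|\le4|I_{10}|$.
\end{claim}

\begin{proof}[Proof of Claim \ref{count}]
For $i\notin A$, fix an edge $x_iy_i$ of $H_i$ with $x_i\in S_i$, and let $W_i=N(x_i)\cup N(y_i)$. Then $v_i\in W_i$ and $|W_i|\ge2\delta$.

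(i) Suppose that $\rho_i>4$. Then $W_i\cap V(C)=\{v_i\}$. Let $j\ne i$. A vertex of $W_i\cap T_j$ would give a walk of length at most three from $H_i$ to $v_j$ in $G-v_i$. If also $\rho_j>4$, a vertex of $W_i\cap W_j$ would lie in $G'$ and give such a walk of length at most four. So $T$ and the sets $W_i$ with $\rho_i>4$ are pairwise disjoint. Therefore
\begin{equation}\label{e1}
n\ge3\delta|A|+2\delta(g-|A|-|I_4|),
\end{equation}
and (i) follows.

(ii) Suppose that $I_5=\emptyset$. By \eqref{e1} and $n\le2g\delta$, we have $A=\emptyset$, and the sets $W_i$ partition $V(G)$ into parts of size $2\delta$. An edge from $W_i\setminus\{v_i\}$ to $W_j$ with $j\ne i$ would give $\rho_i\le5$. So every vertex of $W_i\setminus\{v_i\}$ has all its neighbors in $W_i$. Now $W_i$ is the union of two independent sets $N(x_i)$ and $N(y_i)$ of size $\delta$, and hence $G[W_i]=K_{\delta,\delta}$. As $C$ has no chord, $G=BC_g(n)$, a contradiction.

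(iii) Let $m$ be the number of indices $i\notin A$ with $10<\rho_i<\infty$. For each of them let $W_i'=W_i\cup N(z)$, where $z$ is the vertex three steps from $z_i$ on $R_i$. The neighbors of $z$ other than $v_i$ are at distance between two and four from $H_i$ in $G-v_i$, so $|W_i'|\ge3\delta-1$. For $i\in J$ let $W_i'=W_i$.

In both cases, every vertex of $W_i'\setminus\{v_i\}$ is joined to $H_i$ by a path of length at most four in $G'$. If $W_i'$ met $T$ or another set $W_j'$, we would get $\rho_i\le4+4+2=10$. Thus
\[
2g\delta\ge n\ge(3\delta-1)(|A|+m)+2\delta|J|.
\]
Since $g=|A|+m+|J|+|I_{10}|$, we obtain $(\delta-1)(|A|+m)\le2\delta|I_{10}|$. So $|A|+m\le3|I_{10}|$, which proves (iii).
\end{proof}

\begin{claim}\label{many}
Let $p=\lceil|I_{10}|/49\rceil$. If $t\le pd$, then $G$ contains $C_{g+2t}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{many}]
If $3\le t\le d$, apply Claim \ref{ears} to an index in $I_5$. If $t=2$, then $n<2g\delta$, so $I_4\ne\emptyset$ and we apply it to an index in $I_4$.

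Let $d<t\le pd$, and write $t$ as a sum of $\lceil t/d\rceil\le p$ integers that are as equal as possible. Each lies in $[5,d]$. Greedily choose $\lceil t/d\rceil$ vertices $v_i$ with $i\in I_{10}$ at pairwise distance at least $25$ on $C$. By Lemma \ref{girth}(ii), their distances in $G$ are also at least $25$. Use Claim \ref{ears} to take an ear at each of them, with the summands as gains. Ears and arcs belonging to different chosen vertices are disjoint, so all the replacements can be made together. The resulting cycle has length $g+2t$.
\end{proof}

By Claim \ref{count}, $p\ge\max\{1,(2g\delta-n)/(98\delta)\}$. Since $d\ge\delta/20$, Claim \ref{many} proves Theorem \ref{cyc}(i).

We turn to part (ii). From now on, $O(1)$ denotes a quantity bounded by an absolute constant, and $\delta_0$ is chosen large compared with all these constants. If $p\ge20$, then Claim \ref{many} applies. So we may assume that $|I_{10}|<1000$.

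Fix $i\in I_{10}$ and let $Q$ be the component of $G'$ containing $H_i$. It has at least two neighbors on $C$. For $j\in J$, the component of $G'$ containing $H_j$ contains $W_j\setminus\{v_j\}$, and its only neighbor on $C$ is $v_j$. Hence $Q$ avoids the disjoint sets $W_j$ with $j\in J$, and Claim \ref{count}(iii) gives
\[
|Q|\le n-2\delta|J|\le8\delta|I_{10}|\le8000\delta.
\]
Thus $Q$ is dense, however large $g$ is. Set $a=16000$ and $r=16a^3$. Then Lemma \ref{dense} applies to every subgraph of $Q$ with minimum degree at least $\delta/2$.

\begin{claim}\label{split}
There is a set $X$ of $O(1)$ vertices, containing all neighbors of $Q$ on $C$, such that the following holds with $\kappa=40a^3(|X|+1)$. If $F$ is a component of $Q-X$ and $Y\subseteq V(F)$ has at most $\kappa$ vertices, then $F-Y$ is connected, and $F-Y$ is bipartite only if $F$ is.
\end{claim}

\begin{proof}[Proof of Claim \ref{split}]
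Start with the set $X$ of neighbors of $Q$ on $C$. By Lemma \ref{dense}(i), any two of them are at distance at most $3a+1$. So $|X|\le6a+3$ by Lemma \ref{girth}(ii).

While some $F$ and $Y$ violate the claim, add $Y$ to $X$ and update $\kappa$. Each step multiplies $|X|+1$ by at most $40a^3+1$. So throughout the first $2a+1$ steps we have $|X|+\kappa=O(1)$, which is at most $\delta/2$. During these steps every component of $Q-X$ has more than $\delta/2$ vertices, and there are at most $a$ components. But each step increases the number of components plus the number of bipartite components. Hence the process stops within $2a$ steps.
\end{proof}

We now build the adjustable segment. Since $\delta(H_i)>\delta/20$, we can greedily find a path $z_iu_0u_1\dots u_q$ in $H_i$ with
\[
u_0,\dots,u_q\notin X,\qquad q\in\{2r+1,2r+2\},\qquad u_q\in S_i.
\]
Let $F$ be the component of $Q-X$ containing $u_0,\dots,u_q$. Every vertex of $F$ has all its neighbors in $V(F)\cup X$. In particular, $\delta(F-Y)\ge\delta/2$ whenever $|Y|\le\kappa$.

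This path, together with $R_i$ and the edge $u_qv_i$, forms an ear. Replace its arc by the ear, and delete the edge $u_0u_1$ from the resulting odd cycle. We obtain a $u_0$--$u_1$ path $P_0$ of even length at most $g+O(1)$, with at most $2r+13$ vertices in $F$. Since $v_i$ is adjacent to $u_q,u_{q-2},\dots,u_{q-2r}$,
\begin{equation}\label{fan}
\text{any cycle containing $P_0$ can be shortened by $2j$, for each $0\le j\le r$.}
\end{equation}

Call a path $P\supseteq P_0$ \emph{admissible} if both its ends are in $F$, it has at most $\kappa$ vertices in $F$, and $V(P)\setminus V(P_0)\subseteq V(F)\cup X$. Such a path has length at most $g+O(1)$. Let $F_P$ be obtained from $F$ by deleting the internal vertices of $P$. By Claim \ref{split}, $F_P$ is $2$-connected.

\begin{claim}\label{long}
There are an admissible path $P$ and a path $P^*$ in $F_P$ with the same ends such that $P\cup P^*$ is an odd cycle of length at least $g+2\delta-4$.
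\end{claim}

\begin{proof}[Proof of Claim \ref{long}]
Start with $P=P_0$ and extend it repeatedly, keeping the end $u_1$ fixed. Every path $P$ constructed below has at most
\[
2r+13+5a(6|X|+12a+1)\le\kappa-2a
\]
vertices in $F$. So by Claim \ref{split} and Lemma \ref{dense}(i), we can always extend $P$ inside $F$, by at most $3a$ vertices, to any given vertex of $F-V(P)$, while avoiding any $2a$ other given vertices of $F-V(P)$.

\textbf{Case 1.} $F$ is bipartite.

Consider the vertices $w\in X$ in turn, skipping those already on $P$. If $w$ has at most two neighbors in $F-V(P)$, extend $P$ inside $F$ until it contains them. Otherwise $w$ has two neighbors $b,b'$ in $F-V(P)$ on the same side of $F$. Then extend $P$ to $b$ while avoiding $b'$, and append $w$ and $b'$. Each $w$ costs at most $6a$ vertices of $F$.

At the end, every vertex of $F-V(P)$ has all its neighbors in $V(F)\cup V(P)$. Apply Lemma \ref{nbr} to $F_P$ and the ends of $P$. We get a path $P^*$ and a vertex $x$ of $F-V(P)$ such that the cycle $P\cup P^*$ contains all of $N(x)$.

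This cycle consists of $P_0$ and a second $u_0$--$u_1$ path. The second path is made of edges of $F$ and paths $bwb'$ with both ends on the same side of $F$. As $u_0$ and $u_1$ are on opposite sides, it has odd length. So the cycle is odd, and by Lemma \ref{girth}(i) its length is at least $g+2\delta-4$.

\textbf{Case 2.} $F$ is not bipartite.

By Claim \ref{split} and Lemma \ref{dense}(ii), at every stage $F-V(P)$ has an odd cycle $Z$ of length at most $2a$. In particular, $g\le2a$. Extend $P$ to one vertex of $Z$ while avoiding the others, and then along $Z$ through all its vertices. This adds at most $5a$ vertices. Call the part of $P$ on $Z$ a \emph{loop}. A loop has even length and its ends are adjacent. To \emph{cut} a loop is to replace it by the edge between its ends, which shortens $P$ by an odd number less than $2a$.

In one round we add three loops and, if necessary, cut the middle one, so that the initial vertices of the first and third loops are at odd distance along $P$. Let $P'$ be the subpath from the start of the first loop to the end of the third. Each of the two color classes of the path $P'$ contains two vertices adjacent in $G$. An independent set meeting every edge of $P'$ would contain a whole color class. Hence every independent set of $G$ misses both ends of some edge of $P'$.

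Perform $2|X|+4a$ rounds and then add one last loop. Lemma \ref{nbr}, applied to $F_P$, gives a cycle $P\cup P^*$ containing all of $N_F(x)$ for some $x\in V(F)$. The set $N_F(x)$ is independent and has at least $\delta-|X|$ vertices. So it meets at least $2(\delta-|X|)$ edges of the cycle, and it misses at least one edge from each round. The cycle therefore has length at least $2\delta+4a$. If it is even, cut the last loop. The path $P$ remains admissible, and we have an odd cycle of length at least $2\delta+2a\ge2\delta+g$.
\end{proof}

Apply Lemma \ref{dense}(iii) repeatedly to $P^*$ in $F_P$, until its length is at most $2r$. This gives a sequence of odd cycles containing $P$. The first has length at least $g+2\delta-4$, the last has length at most $g+O(1)$, and consecutive lengths differ by at most $2r$. By \eqref{fan}, every odd length between the last and the first occurs in $G$. The remaining values of $t$ are $O(1)$, hence at most $d$, and Claim \ref{many} covers them. Theorem \ref{cyc} is proved. $\hfill\square$

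\section{Proof of Theorem \ref{main}}

We first treat two situations outside the scope of Theorem \ref{cyc}. Let $G$ have $n$ vertices, minimum degree $\delta$ and odd girth $g\ge5$. Let $C=v_1\dots v_gv_1$ and $G'$ be as before, with indices modulo $g$. Put
\[
D_i=N_{G'}(v_{i-1})\cap N_{G'}(v_{i+1}),\qquad D=\bigcup_iD_i,\qquad U=V(G')\setminus D.
\]
By Lemma \ref{girth}, the sets $D_i$ are disjoint, and every vertex of $U$ has at most one neighbor on $C$. Hence
\begin{equation}\label{e2}
g\delta\le\sum_i|N(v_i)|\le2n-|U|.
\end{equation}
Also,
\begin{equation}\label{e3}
\text{if $x\in D_i$ and $y\in D_j$ are adjacent, then $j=i\pm1$.}
\end{equation}
Indeed, otherwise $y$ has three neighbors on the shortest odd cycle obtained from $C$ by replacing $v_i$ with $x$.

\begin{prop}\label{small}
In this setting, let $t\ge1$ and $n\le(g+2t+2)\delta/2$. Then $G$ contains $C_{g+2t}$ if

(i) $t=1$ and $\delta\ge200$, or

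(ii) $g\ge78t$ and $\delta\ge3$.
\end{prop}

\begin{proof}
(i) Here $n\le9g\delta/10$. By \eqref{e2},
\[
|D|=n-g-|U|\ge g\delta-n-g\ge19g.
\]
Suppose that $G$ has no $C_{g+2}$. Then no vertex $y$ of $G'$ has two neighbors $x,x'$ in the same $D_i$, since $v_{i-1}xyx'v_{i+1}$ would be an ear of gain one. By Lemma \ref{girth}(iii), every vertex of $G'$ therefore has at most five neighbors in $D$. This gives $19g(\delta-2)\le5n\le9g\delta/2$, a contradiction.

(ii) Call an edge $v_iv_{i+1}$ \emph{good} if some $x\in D_i$ is adjacent to some $y\in D_{i+1}$. Then $v_iyxv_{i+1}$ is an ear of gain one with arc $v_iv_{i+1}$. Disjoint good edges give disjoint ears, so it suffices to find $t$ disjoint good edges. Call $i$ \emph{active} if $v_i$ is on a good edge. By \eqref{e3}, if $i$ is not active, then $N_{G'}(x)\subseteq U$ for all $x\in D_i$.

Suppose that neither $i-1$ nor $i+1$ is active. Then either $N_{G'}(v_i)\subseteq U$, or $v_i$ has a neighbor $x\in D_{i-1}\cup D_{i+1}$, for which $N_{G'}(x)\subseteq U$. Either way we associate with $i$ at least $\delta-2$ vertices of $U$. A vertex of $U$ is associated with at most one index in the first way, and with at most five in the second. By \eqref{e2}, $|U|\le(2t+2)\delta$. So the number of such indices $i$ is at most
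\[
\frac{6|U|}{\delta-2}\le36(t+1)\le72t.
\]
Hence at least $(g-72t)/2\ge3t$ indices are active. The good edges form either $C$ or a union of disjoint paths, and they cover at least $3t$ vertices. So they contain a matching of size $t$.
\end{proof}

\noindent\emph{\textbf{Proof of Theorem \ref{main}.}}
We begin with the upper bounds and the case of equality. Let $G$ be a non-bipartite $\mathcal C_{k,\ell}$-free graph with $n$ vertices and minimum degree $\delta\ge n/\lambda$. We show that $\delta=n/\lambda$ and $G$ is the extremal graph named in Theorem \ref{YP}, provided that one of the following holds:
\[
\text{(a) }\delta\ge\frac{2000k}{s};\qquad
\text{(b) }\delta\ge\max\{\delta_0,k-\ell+2\};\qquad
\text{(c) }\delta\ge3\text{ and }\ell\ge\frac{39k}{40}.
\]
This is enough. Since $\lambda\le5\ell$, the condition $n\ge10^4k\ell/s$ implies (a). In (ii) and (iii), let $n_1$ be the claimed value of $n_0(k,\ell)$. We have either $n\ge n_1$ and $\delta>n/\lambda$, or $n>n_1$, and so $\delta>n_1/\lambda$. In (iii) this gives (c). In (ii) it gives $\delta\ge k-\ell+2>3k/4$, so (b) holds if $k_0=2\delta_0$. Note that (a) and (b) both imply $\delta\ge200$, as $s\le3k$.

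Let $g$ be the odd girth of $G$. Then $g\ge2\ell+1\ge5$ and $g\ne2k+1$.

\textbf{Case 1.} $g\ge2k+3$.

Here $2n\le2\lambda\delta\le(2k+3)\delta\le g\delta$. By \eqref{e2}, equality holds throughout, $U=\emptyset$, and every $v_i$ has degree $\delta$. In particular, $\lambda=k+3/2$ and $\delta=n/\lambda$. The sets $V_i=D_i\cup\{v_i\}$ partition $V(G)$, and by \eqref{e3} every edge joins consecutive sets. We have $|V_{i-1}|+|V_{i+1}|=|N(v_i)|=\delta$ for all $i$. As $g$ is odd, every $V_i$ has size $\delta/2$. The minimum degree now forces $G=C_{2k+3}(n/(2k+3))$.

\textbf{Case 2.} $g\le2k-1$.

Write $2k+1=g+2t$, so that $1\le t\le k-\ell$. From $n\le\lambda\delta$ we get
\[
n\le(g+2t+2)\delta/2\qquad\text{and}\qquad n\le(4\ell+2)\delta\le2g\delta.
\]
If $G=BC_g(n)$, then $n=2g\delta$. Hence $g=2\ell+1$, $\lambda=4\ell+2$ and $\delta=n/\lambda$, as required. Otherwise we obtain a contradiction by finding $C_{g+2t}$.

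Under (c) we have $g>2\ell\ge78(k-\ell)\ge78t$, and Proposition \ref{small}(ii) applies. So assume (a) or (b). If $t=1$, use Proposition \ref{small}(i). Let $t\ge2$, and note that $n\le(g+6)\delta/2<2g\delta$ when $t=2$. Under (b) we have $t\le\delta-2$, and Theorem \ref{cyc}(ii) applies. Under (a), either $s=1$ and $t\le\delta/20$, or $s=4\ell-k$ and
\[
2g\delta-n\ge(4\ell+2-k-3/2)\delta\ge s\delta\ge2000t.
\]
So Theorem \ref{cyc}(i) applies. This proves the upper bounds and the statement about equality.

For the lower bounds, let $g=2\ell+1$, and let $\delta\ge2$ and $j\ge1$ be integers with $4j<g$. Choose $j$ vertex-disjoint paths of length three in $C_g$. Replace each of them, with ends $u$ and $v$, by a copy of $K_{\delta,\delta}$ with one edge $uv$ removed. At each of the other $g-4j$ vertices of the cycle, attach a copy of $K_{\delta,\delta}$ sharing only that vertex.

The resulting graph is non-bipartite, and it has minimum degree $\delta$ and $2\delta(g-3j)$ vertices. Every odd cycle goes around $C_g$ and crosses each copy of $K_{\delta,\delta}-uv$ by a path of length between $3$ and $2\delta-1$. So all odd cycle lengths lie in $[g,\,g+2j(\delta-2)]$. By enlarging one side of an attached copy, we can reach any larger number of vertices without changing the minimum degree or the odd cycles. Taking $\lceil\lambda\delta\rceil-1$ vertices, we obtain
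\begin{equation}\label{e4}
n_0(k,\ell)\ge\lceil\lambda\delta\rceil\qquad\text{if } j(\delta-2)<k-\ell\text{ and }2(g-3j)<\lambda.
\end{equation}
For $k\ge4\ell-5$, both conditions hold with $j=1$ and $\delta=k-\ell+1$. This proves (ii).

Next let $k\le4\ell$, and blow up one vertex of $C_{2\ell+1}$ so that the graph has $2k+2$ vertices. Its odd cycles all have length $2\ell+1$, and its minimum degree is $2>(2k+2)/\lambda$. Thus $n_0(k,\ell)\ge2k+3$, which proves (iii).

It remains to prove the lower bound in (i). If $s>\ell/2$, then $k<4\ell$ and $n_0(k,\ell)\ge2k+3>k\ell/s$. If $s\le\ell/2$, take $j=s$ and $\delta=\lceil(k-\ell)/s\rceil+1$. Then $4j<g$, and the conditions in \eqref{e4} hold because $\lambda\ge4\ell+3/2-s$. Since $k\ge4\ell-s\ge7\ell/2$, we have $\lambda\ge2\ell$ and $k-\ell\ge k/2$. So $n_0(k,\ell)\ge\lambda(k-\ell)/s\ge k\ell/s$. Theorem \ref{main} is proved. $\hfill\square$

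\section*{Remarks}

The interval $[g+6,g+2\delta-4]$ of odd lengths given by Theorem \ref{cyc}(ii) is best possible at both ends. For the upper end, use the construction above with $j=1$. For the lower end, let $v_1v_2$ be an edge of the central cycle of $BC_g(n)$, and let $z$ and $z'$ be neighbors of $v_1$ and $v_2$, respectively, off this cycle. Delete $v_1z$ and $v_2z'$, and add $zz'$. The minimum degree and the odd girth are unchanged, and there is no $C_{g+2}$ or $C_{g+4}$.

Two questions remain open. Our constant $k_0$ is computable but very large, and we do not know whether Theorem \ref{main}(ii) holds for every $k>4\ell$. Also, for $(k+5)/4<\ell<39k/40$ we have determined $n_0(k,\ell)$ only up to an absolute constant factor.

\end{document}
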